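\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate, geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sump}{\sideset{}{'}\sum}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\title[Optimality of the Michel--Vanderkam mollifier]{A short proof of the optimality of the Michel--Vanderkam mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Cech and Matom\"aki showed that, for the non-vanishing of Dirichlet $L$-functions on average over the modulus, the Michel--Vanderkam mollifier is the best balanced two-piece mollifier of Bui type. We give a short self-contained proof. It uses Weil's bound in place of the Deshouillers--Iwaniec estimates, and the classical prime number theorem in place of the Vinogradov--Korobov zero-free region. It also dispenses with their hypothesis on the mean square of the coefficients.
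\end{abstract}

\maketitle

\section{Introduction}

A mollifier is a factor attached to an $L$-function in order to make its size more uniform across a family. The strength of a non-vanishing theorem depends on this factor, so one would like to know when a given choice cannot be improved. We consider this question for the central values $L=L(1/2,\chi)$ of Dirichlet $L$-functions.

For $q\not\equiv 2\pmod 4$, let $\E_q$ denote the average over the $\phi^*(q)$ primitive characters modulo $q$, of which $\phi^+(q)$ are even. Fix a smooth function $\Phi\geq 0$ supported in $[1/2,2]$ with $\Phi(1)\geq 1$. Let $\E$ denote the weighted average over all primitive characters in which those of conductor $q$ have weight $\Phi(q/Q)q/\phi(q)$. The total weight is $\asymp Q^2$. By the Cauchy--Schwarz inequality, the ratios
\[
\beta_q(M):=\frac{|\E_q LM|^2}{\E_q|LM|^2}\qquad\text{and}\qquad \beta_Q(M):=\frac{|\E LM|^2}{\E|LM|^2}
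\]
(with $0/0:=0$) are lower bounds for the corresponding proportions of characters with $L\neq 0$.

Write $\eps_\chi$ for the root number, and put
\[
M_t(\chi):=\sum_{h\leq t}\frac{\lambda_h\chi(h)}{\sqrt h},\qquad \lambda_h:=\mu(h)\frac{\log(t/h)}{\log t}.
\]
Iwaniec and Sarnak~\cite{IS} reached the proportion $1/3-\eps$ with essentially this mollifier. Michel and Vanderkam~\cite{MV} introduced the symmetric version $M_t+\overline{\eps_\chi M_t}$, and Bui~\cite{Bui} found that terms $\overline\chi(a)\chi(b)$ with $a>1$ improve on $M_t$. See~\cite{KMN,DPC} for later results with a fixed modulus. Pratt~\cite{Pratt} treated the Michel--Vanderkam mollifier of length $Q^{1/2-\eps}$ on average over $q$.

\v Cech and Matom\"aki~\cite{CM} proved that two of these choices are optimal in natural classes. Their first result, which also follows from an argument of Soundararajan~\cite[Proposition B]{Rad}, is the following.

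\begin{theorem}\label{thm:IS}
Fix $\theta\in(0,1/2)$. Let $N_{\mathrm G}(\chi)=\sum_{b\leq q^\theta}x_b\chi(b)/\sqrt b$, where $x_b\in\mathbb C$, $x_1=1$ and $x_b\ll_\eps q^\eps$. As $q\to\infty$ with $q\not\equiv2\pmod 4$,
\[
\beta_q(N_{\mathrm G})\leq \beta_q(M_{q^\theta})+o(1)=\frac{1}{1+\frac1\theta}+o(1).
\]
\end{theorem}

Our aim is a simpler proof of their main result, which we obtain in the following form. Theorem~\ref{thm:IS} will be a by-product.

\begin{theorem}\label{thm:main}
Fix $\theta\in(0,1/2)$ and let $M_{\mathrm{MV}}:=M_{Q^\theta}+\overline{\eps_\chi M_{Q^\theta}}$. Let
\[
N_{\mathrm B}(\chi):=\sum_{ab\leq Q^\theta}\frac{x_{a,b}\overline\chi(a)\chi(b)}{\sqrt{ab}}+\overline{\eps_\chi}\sum_{ab\leq Q^\theta}\frac{y_{a,b}\chi(a)\overline\chi(b)}{\sqrt{ab}}
\]
have real coefficients. Suppose that $z_{a,b}:=x_{a,b}+y_{a,b}$ satisfies $z_{a,b}\ll_\eps Q^\eps$ and
\begin{equation}\label{eq:norm}
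\sum_{q}\Phi\Big(\frac qQ\Big)\frac{q\phi^+(q)}{\phi(q)}\sum_{\substack{k^2b\leq Q^\theta\\(kb,q)=1}}\frac{z_{kb,k}}{kb}\asymp Q^2.
\end{equation}
Then, as $Q\to\infty$,
\[
\beta_Q(N_{\mathrm B})\leq\beta_Q(M_{\mathrm{MV}})+o(1)=\frac1{1+\frac1{2\theta}}+o(1).
\]
\end{theorem}

\begin{remark}
In~\cite[Theorem 1.3]{CM} one assumes in addition either the quasi-Riemann hypothesis or the bound
\[
\sum_{ab\leq Q^\theta}\frac{|z_{a,b}|^2}{ab}\ll\exp\Big(c\frac{(\log Q)^{3/5}}{(\log\log Q)^{1/5}}\Big).
\]
Theorem~\ref{thm:main} contains both versions. A proof of the quasi-Riemann hypothesis has recently been announced~\cite{QRH}, and this would also remove the extra assumption. We make no use of it.
\end{remark}

We keep the outline of~\cite{CM}. One correlates $N_{\mathrm B}$ with a slightly longer Michel--Vanderkam mollifier and applies the Cauchy--Schwarz inequality. The passage to $z_{a,b}$ is also taken from~\cite{CM}, as is the change of variables in Section~\ref{sec:main}, which goes back to Selberg and to~\cite{IS}. The two hard steps are done differently.

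The first is the cross term containing the root number. In~\cite{Pratt,CM} it is written with $\eps_\chi|L|^2$. This leads to a delicate extraction of the main term, a dyadic decomposition, several cases, and finally the spectral bound~\cite[Theorem 12]{DI}. We use instead the approximate functional equation of $L^2=\eps_\chi|L|^2$. The main term is then just the diagonal. The dual sum consists of complete Kloosterman sums with one argument equal to $1$, and a single estimate covers all of it. We derive that estimate (Lemma~\ref{le:Klo}) from Weil's bound, without spectral theory.

The second is the error from the M\"obius sums. It is governed by Selberg's quadratic form in the $z_{a,b}$, and the obstacle described in~\cite[Remark 8.4]{CM} is that this form might be large while $\E|LN_{\mathrm B}|^2$ is small. We observe that the form is, up to normalization, the difference between the mollified second moments over odd and over even characters. It is therefore controlled by their sum, and crude estimates for the M\"obius sums suffice.

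In Section~\ref{sec:red} we deduce both theorems from two propositions. Section~\ref{sec:aux} contains four lemmas, and the propositions are proved in Sections~\ref{sec:mom} and~\ref{sec:main}. No moment computation is imported from the literature.

\section{Reducing the theorems to computing twisted moments}\label{sec:red}

From now on $Q$ is large, $q\in[Q/2,2Q]$, and $\LL:=\log\log Q$. The small number $\eps>0$ may change from line to line. Put $\eta(k):=\sum_{p\mid k}\frac{\log p}{p-1}$. For $k\leq Q^2$ we have the standard bounds $\eta(k)\ll\LL$ and $k/\phi(k)\ll\LL$. To separate even and odd characters, set
\[
\E^\pm F:=\E\big[(1\pm\chi(-1))F\big],
\]
and define $\E_q^\pm$ likewise. These functionals are positive, and $\E^++\E^-=2\E$.

By a \emph{polynomial of length $Y$} we mean an expression
\[
P(\chi)=\sum_{ab\leq Y}\frac{p_{a,b}\overline\chi(a)\chi(b)}{\sqrt{ab}}
\]
whose coefficients $p_{a,b}\ll_\eps Q^\eps$ do not depend on $q$. Conjugates and products of polynomials are polynomials, and lengths multiply. With a dash restricting the variables to be coprime to $q$, define
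\begin{gather*}
A_q(P):=\sump_{b\mid a}\frac{p_{a,b}}a,\qquad A'_q(P):=\sump_{b\mid a}\frac{p_{a,b}}a\log\frac ab,\qquad C_q(P):=\sump_{b\mid a}\frac{p_{a,b}}a\tau\Big(\frac ab\Big),\\
B_q^\pm(P):=\frac{\phi(q)}q\sump_{a,b}\frac{p_{a,b}}{[a,b]}\Big(\ell_\pm-\log\frac{ab}{(a,b)^2}\Big).
\end{gather*}
Here $\tau$ is the divisor function and
\[
\ell_\pm:=\log\frac q\pi+\frac{\Gamma'}{\Gamma}(\kappa_\pm)+2\gamma+2\eta(q),\qquad \kappa_+:=\frac14,\quad\kappa_-:=\frac34.
\]

\begin{proposition}\label{prop:mom}
Fix $\delta\in(0,1)$ and let $P$ be a polynomial of length $Q^{1-\delta}$. For either sign, the following hold up to an error $O(Q^{-\delta/4+\eps})$.
\begin{enumerate}[(i)]
\item $\E_q^\pm LP=A_q(P)$.
\item $\E_q^\pm|L|^2P=B_q^\pm(P)$.
\item $\E^\pm L^2P=\E\, C_q(P)$.
\end{enumerate}
\end{proposition}

Only the second main term depends on the parity. We measure this dependence by
\[
\Delta_q(N):=B_q^-(|N|^2)-B_q^+(|N|^2).
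\]

\begin{proposition}\label{prop:main}
Let $Q^\theta\leq y\leq t\leq Q^{1/2}$ and let $N$ be a polynomial of length $y$.
\begin{enumerate}[(i)]
\item We have $\Delta_q(N)\geq0$ and $\Delta_q(M_t)\ll\LL^3/\log Q$.
\item We have $C_q(NM_t)=A_q(N)+A'_q(N)/\log t$.
\item We have
\[
B_q^\pm(N\overline{M_t})=\Big(1+\frac{\log Q}{\log t}\Big)A_q(N)-\frac{A'_q(N)}{\log t}+O\bigg(\LL^2\sqrt{\frac{\Delta_q(N)}{\log(2t/y)}}\bigg).
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:mom} and~\ref{prop:main}]
Put $K:=2+1/\theta$ and $t_0:=Q^\theta\exp(\sqrt{\log Q})$, and let $Q^\theta\leq y\leq t\leq t_0$. For a polynomial $N$ of length $y$ with real coefficients, write
\[
F:=\re(LN),\qquad \|F\|^2:=\E F^2,\qquad T_t:=2\re(LM_t).
\]
Proposition~\ref{prop:mom} applies to all the products below with $\delta=1/2-\theta$. We have $FT_t=\re(L^2NM_t+|L|^2N\overline{M_t})$. On adding parts (ii) and (iii) of Proposition~\ref{prop:main} the terms $A'_q(N)$ cancel, so
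\begin{equation}\label{eq:key}
\E FT_t=(K+o(1))\,\E F+O\bigg(\LL^2\sqrt{\frac{\E\Delta_q(N)}{\log(2t/y)}}\bigg)+o(1).
\end{equation}
Taking $N=M_t$ and $y=t$, and using $A_q(M_t)=1$ and Proposition~\ref{prop:main}(i), we get
\begin{equation}\label{eq:T}
\E T_t=2+o(1),\qquad \E T_t^2=2K+o(1).
\end{equation}
The functional equation reads $\overline{\eps_\chi}L=\overline L$. Hence $LM_{\mathrm{MV}}=T_{Q^\theta}$, and $\beta_Q(M_{\mathrm{MV}})=2/K+o(1)$, which is the stated value.

Now let $N$ have coefficients $z_{a,b}$, and take $y=Q^\theta$ and $t=t_0$. The functional equation gives $\re(LN_{\mathrm B})=F$. Moreover $\E LN_{\mathrm B}$ is real, by the symmetry $\chi\mapsto\overline\chi$. Thus
\[
\beta_Q(N_{\mathrm B})\leq(\E F)^2/\|F\|^2.
\]
The inner sum in~\eqref{eq:norm} is $A_q(N)\ll Q^\eps$, and $\phi^+(q)=\phi^*(q)/2+O(1)$. So~\eqref{eq:norm} implies $\|F\|\geq\E F\gg1$.

Next we compare the two parities in $2F^2=|L|^2|N|^2+\re(L^2N^2)$. By Proposition~\ref{prop:mom},
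\[
\E\Delta_q(N)=2\E^-F^2-2\E^+F^2+o(1)\leq4\|F\|^2+o(1).
\]
As $\log(2t/y)\geq\sqrt{\log Q}$, the error terms in~\eqref{eq:key} are $o(\|F\|)$. The Cauchy--Schwarz inequality and~\eqref{eq:T} now give $K\,\E F\leq(\sqrt{2K}+o(1))\|F\|$. Hence $\beta_Q(N_{\mathrm B})\leq2/K+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IS} assuming Propositions~\ref{prop:mom} and~\ref{prop:main}]
Take $Q=q$ and put $K:=1+1/\theta$. Both $N_{\mathrm G}$ and $M_t$ have $A_q=1$ and $A_q'=0$, so both first moments are $1+o(1)$. As above, $\E_q|LM_t|^2=K+o(1)$ for $q^\theta\leq t\leq t_0$, which evaluates $\beta_q(M_{q^\theta})$. Let $J:=\E_q|LN_{\mathrm G}|^2\gg1$. Then $\Delta_q(N_{\mathrm G})\leq2J+o(1)$, so $\E_q|L|^2N_{\mathrm G}\overline{M_{t_0}}=K+o(\sqrt J)$. The Cauchy--Schwarz inequality gives $J\geq K+o(1)$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Orthogonality of characters and Gauss sums}

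\begin{lemma}\label{le:orth}
For $2\leq X\leq Q^2$ and $q\not\equiv2\pmod4$,
\[
\sum_{mn\leq X}\frac1{\sqrt{mn}}\Big|\E_q^\pm\chi(m)\overline\chi(n)-\mathbf 1_{m=n}\mathbf 1_{(n,q)=1}\Big|\ll X^{1/2}Q^{-1+\eps}.
\]
\end{lemma}

\begin{proof}
We may assume that $(mn,q)=1$ and $m\geq n$. Apply the relation
\[
\sumstar_{\chi\bmod q}\chi(m)\overline\chi(n)=\sum_{w\mid(q,m-n)}\mu(q/w)\phi(w)
\]
to $n$ and to $-n$. The absolute value in the lemma is then at most the sum of $w/\phi^*(q)$ over both signs and all $w\mid q$ such that $m\pm n=jw$ for some $j\geq1$. Here $jw/2\leq m\leq X/n$. So for given $n$ and $w$, the sum of $m^{-1/2}$ is $\ll w^{-1}\sqrt{X/n}$. Summing over $n$ and $w$ and using $\phi^*(q)\gg q^{1-\eps}$ gives the claim.
\end{proof}

Let $\mathfrak g(\chi)$ be the Gauss sum and $S(m,n;c)$ the Kloosterman sum.

\begin{lemma}\label{le:Gauss}
For every $q\geq1$, $m\in\mathbb Z$ and $(b,q)=1$,
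\[
\frac1{\phi(q)}\sumstar_{\chi\bmod q}\mathfrak g(\chi)^2\chi(b)\overline\chi(m)=\sum_{\substack{vc=q\\(v,c)=1}}\frac{\mu^2(v)}{\phi(v)}S(m\overline{bv^2},1;c)\sum_{d\mid(m,v)}d\mu\Big(\frac vd\Big).
\]
\end{lemma}

\begin{proof}
We may take $b=1$. By the Chinese remainder theorem, each side satisfies $f_{q_1q_2}(m)=f_{q_1}(m\overline{q_2}^2)f_{q_2}(m\overline{q_1}^2)$ for coprime $q_1,q_2$. So let $q=p^j$. The right side is then $S(m,1;q)$ plus, when $j=1$, a term equal to $1$ if $p\mid m$ and to $-1/(p-1)$ otherwise.

If $p\mid m$, both sides vanish, because $S(m,1;p^j)=-\mathbf 1_{j=1}$. If $p\nmid m$, the left side extended to all characters equals $S(m,1;q)$ by orthogonality. The imprimitive characters contribute $1/(p-1)$ to this when $j=1$, and their Gauss sums vanish when $j\geq2$.
\end{proof}

\subsection{Sums with the M\"obius function}

Put
\[
m_j(x,k):=\frac{\phi(k)}k\sum_{\substack{n\leq x\\(n,k)=1}}\frac{\mu(n)}n\Big(\log\frac xn\Big)^j.
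\]

\begin{lemma}\label{le:Mob}
For $x\geq1$ and $k\leq Q^2$,
\[
m_1(x,k)=1+O\Big(\frac{\LL}{\log2x}\Big),\qquad m_2(x,k)=2\log x+O(\LL).
\]
\end{lemma}

\begin{proof}
The prime number theorem gives $\sum_{n\leq x}\mu(n)/n\ll(\log 2x)^{-3}$; see~\cite[Section 6.2]{MoVa}. Integrate this twice against $dx/x$, noting that the first integral converges to $\lim_{s\to0}1/(s\zeta(1+s))=1$. We obtain, for all $x>0$,
\[
m_1(x,1)=1+O\big((\log(2+x))^{-2}\big),\qquad m_2(x,1)=2\max(\log x,0)+O(1).
\]
For $x,d\geq1$ it follows that
\[
m_1(x/d,1)=1+O\Big(\frac{\log2d}{\log2x}\Big),\qquad m_2(x/d,1)=2\log x+O(\log2d).
\]
Comparing Euler products shows that $m_j(x,k)=\sum_{d\mid k^\infty}\frac{\phi(k)}{kd}m_j(x/d,1)$. The weights $\phi(k)/(kd)$ sum to $1$, and the mean of $\log d$ with respect to them is $\eta(k)\ll\LL$.
\end{proof}

\subsection{A bound for sums of Kloosterman sums}

Estimates like the next one are usually obtained from the Kuznetsov formula~\cite{DI}. We need only Weil's bound $|S(1,1;c)|\leq\tau(c)\sqrt c$ (see~\cite[Corollary 11.12]{IK}). The ingredients of the proof are known. The link between Poincar\'e series and sums of Kloosterman sums is as in Selberg~\cite{Sel}, and the count in Step 2 is a form of~\cite[Lemma 2.10]{Iw}. For Sobolev norms in this setting see Venkatesh~\cite{Ven}, and for a related use of Poincar\'e series on the group see Grimmelt and Merikoski~\cite{GM1,GM2}.

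\begin{lemma}\label{le:Klo}
Let $r\in\mathbb N$, $C\geq1/2$ and $0<H\leq rC^2$. Let $f$ be smooth and supported in $[1/2,2]$, with $f,f',f''\ll1$. Then
\[
\sum_{|n|\leq H}\bigg|\sum_{(c,r)=1}f\Big(\frac cC\Big)S(n\overline r,1;c)\bigg|^2\ll(H+r)C^2+C^{3+\eps}\Big(1+\frac Hr\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Replacing $H$ by $H+r$, we may assume instead that $r\leq H\leq5rC^2$. Put $R:=C\sqrt{r/H}$, so that $1\ll R\leq C$. Let $G=\mathrm{SL}_2(\mathbb R)$, $\Gamma=\Gamma_0(r)$,
\[
u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \omega_c=\begin{pmatrix}0&-1/c\\c&0\end{pmatrix},\qquad g_x=u(x)\begin{pmatrix}H^{-1/2}&0\\0&H^{1/2}\end{pmatrix},
\]
and $U=u(\mathbb Z)$. Write $\rho(g)\in\mathbb R^2$ for the bottom row of $g$. The matrices with a given bottom row form a coset $\{u(x)g:x\in\mathbb R\}$, and $dg=dx\,d\rho$ is a two-sided Haar measure on $G$.

\textbf{Step 1: The norm of a Poincar\'e series.} Call a smooth function $\psi\ll1$ on $G$ \emph{admissible} if $\psi(u(x)g)=e(x)\psi(g)$ and $\psi$ is supported on $|\rho(g)|\asymp R$. We claim that the locally finite sum $\mathcal P_\psi(g):=\sum_{\gamma\in U\backslash\Gamma}\psi(\gamma g)$ then satisfies
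\begin{equation}\label{eq:Pnorm}
\int_{\Gamma\backslash G}|\mathcal P_\psi|^2=\int_{U\backslash G}\ \sum_{\gamma\in U\backslash\Gamma}\psi(\gamma g)\overline{\psi(g)}\,dg\ll R^2+\frac{R^{3+\eps}}r.
\end{equation}
The terms $\gamma=\pm I$ contribute $O(R^2)$. Every other $\gamma$ is $u(a/c)\omega_cu(d/c)$ with $c\neq0$, $r\mid c$ and $ad\equiv1\pmod c$. Summing over $d$ in each class modulo $c$ unfolds the integral to $G$, so a given $c$ contributes
\[
S(1,1;|c|)\int_G\psi(\omega_cg)\overline{\psi(g)}\,dg.
\]
On the support of this integrand, the bottom row of $g$ has length $\asymp R$ and the top row has length $\ll R/|c|$. Since $\det g=1$, this forces $|c|\ll R^2$. For a fixed bottom row it also confines the coordinate $x$ to an interval of length $O(1/|c|)$. Hence the integral is $O(R^2/|c|)$, and Weil's bound gives~\eqref{eq:Pnorm}.

\textbf{Step 2: Restriction to a horocycle.} Let $\D$ run over the products of at most two members of a fixed basis of left-invariant vector fields on $G$, including the empty product. We claim that, for smooth $F$ on $\Gamma\backslash G$,
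\begin{equation}\label{eq:horo}
\int_0^1|F(g_x)|^2dx\ll\frac1r\sum_\D\int_{\Gamma\backslash G}|\D F|^2.
\end{equation}
Fix a compact neighbourhood $\Omega$ of $I$. Sobolev's inequality in dimension three, applied to $h\mapsto F(g_xh)$, gives $|F(g_x)|^2\ll\sum_\D\int_{g_x\Omega}|\D F|^2$. Integrating over $x$ and folding, we see that it suffices to show, for all $g\in G$, that
\[
\sum_{\gamma\in U\backslash\Gamma}\operatorname{meas}\{x\in\mathbb R:\gamma g\in g_x\Omega\}\ll\frac1r.
\]
Each term is $O(1/H)$, because $g_x^{-1}g_{x'}=u(H(x'-x))$. It vanishes unless $\rho(\gamma g)$ lies in a disc of radius $O(\sqrt H)$ about the origin. The vectors $\rho(\gamma g)=\rho(\gamma)g$ lie on distinct rays, and the determinant of any two is a multiple of $r$. Order those in one quadrant of the disc by argument. Consecutive ones form with the origin non-overlapping triangles of area at least $r/2$. So there are $O(H/r)$ non-zero terms, and~\eqref{eq:horo} follows.

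\textbf{Step 3: The choice of $\psi$.} Fix a smooth $w\geq0$ supported in $[-1/8,1/8]$ with integral $1$, so that $|\widehat w|\gg1$ on $[-1,1]$. On the set $g_{21}>0$ use the coordinates $\xi_1=g_{11}/g_{21}$, $\xi_2=g_{21}/R$, $\xi_3=g_{22}/g_{21}$, and define
\[
\psi(g):=e(\xi_1)f(\xi_2)w(\xi_3).
\]
Put $\psi=0$ elsewhere. The standard left-invariant vector fields are
\[
\partial_3,\qquad\xi_2\partial_2-2\xi_3\partial_3,\qquad-(R\xi_2)^{-2}\partial_1+\xi_2\xi_3\partial_2-\xi_3^2\partial_3.
\]
As $R\gg1$, every $\D\psi$ is admissible. The matrix $\omega_{\sqrt r}$ normalizes $\Gamma$. Hence $F(g):=\mathcal P_\psi(\omega_{\sqrt r}g)$ is a function on $\Gamma\backslash G$, and $\D F$ has the same $L^2$ norm as $\mathcal P_{\D\psi}$.

The coset $\Gamma\omega_{\sqrt r}$ consists of the matrices $\left(\begin{smallmatrix}a\sqrt r&b/\sqrt r\\c\sqrt r&d\sqrt r\end{smallmatrix}\right)$ with $a,b,c,d\in\mathbb Z$ and $rad-bc=1$. Therefore
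\[
F(g_x)=\sum_{\substack{c\geq1,\ d\in\mathbb Z\\(rd,c)=1}}e\Big(\frac{\overline{rd}}c\Big)f\Big(\frac cC\Big)w\Big(H\Big(x+\frac dc\Big)\Big).
\]
The $n$th Fourier coefficient of this function of $x$ is
\[
\frac1H\widehat w\Big(\frac nH\Big)\sum_{(c,r)=1}f\Big(\frac cC\Big)S(n\overline r,1;c).
\]
By Parseval's identity, \eqref{eq:horo} and~\eqref{eq:Pnorm}, the sum in the lemma is
\[
\ll\frac{H^2}r\Big(R^2+\frac{R^{3+\eps}}r\Big)\ll HC^2+C^{3+\eps}\Big(\frac Hr\Big)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:mom}}\label{sec:mom}

Let $W$ be a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
\[
V(x):=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(\kappa_\pm+s/2)^2}{\Gamma(\kappa_\pm)^2}(\pi x)^{-s}\frac{ds}s.
\]
Then $V(x)=1+O(x^{1/4})$, and $V(x)\ll_A(1+x)^{-A}$ for every $A>0$. For primitive $\chi$ with $\chi(-1)=\pm1$, the functional equation and a contour shift (as in~\cite[Section 5.2]{IK}) give
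\begin{align}
L&=\sum_n\frac{\chi(n)}{\sqrt n}W\Big(\frac n{Q^{1+\eps}}\Big)+O(Q^{-10}),\label{eq:afe1}\\
|L|^2&=2\sum_{m,n}\frac{\chi(m)\overline\chi(n)}{\sqrt{mn}}V\Big(\frac{mn}q\Big),\label{eq:afe2}\\
L^2&=\sum_n\frac{\tau(n)\chi(n)}{\sqrt n}V\Big(\frac nq\Big)+\eps_\chi^2\sum_n\frac{\tau(n)\overline\chi(n)}{\sqrt n}V\Big(\frac nq\Big).\label{eq:afe3}
\end{align}
The last two formulas may be truncated at $mn\leq Q^{1+\eps}$ and $n\leq Q^{1+\eps}$ with negligible error. Put $Y:=Q^{1-\delta}$ and $X:=2YQ^{1+\eps}$, so that $Y\leq\sqrt X\leq Q$.

\subsection{Main terms}

Set aside the second sum in~\eqref{eq:afe3}. Multiply the other three sums by $P$ and apply $\E_q^\pm$. By Lemma~\ref{le:orth} and the divisor bound, only the diagonal terms coprime to $q$ survive, up to an error $O(Q^{-\delta/2+\eps})$.

In~\eqref{eq:afe1} and~\eqref{eq:afe3} the diagonal is $nb=a$. It gives $A_q(P)$ and $C_q(P)+O(Q^{-\delta/4+\eps})$ respectively. This proves (i).

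In~\eqref{eq:afe2} the diagonal is $mb=na$, that is, $m=ja/(a,b)$ and $n=jb/(a,b)$. With $k=ab/(a,b)^2\leq Y$, it gives
\[
\sump_{a,b}\frac{p_{a,b}}{[a,b]}\cdot\frac2{2\pi i}\int_{(1)}\frac{\Gamma(\kappa_\pm+s/2)^2}{\Gamma(\kappa_\pm)^2}\Big(\frac q{\pi k}\Big)^s\zeta(1+2s)\prod_{p\mid q}\Big(1-\frac1{p^{1+2s}}\Big)\frac{ds}s.
\]
Move the line to $\re s=-1/4$. Twice the residue at $s=0$ is $\frac{\phi(q)}q(\ell_\pm-\log k)$, and the new integral is $O(Q^{-\delta/4+\eps})$. Since $\sum_{ab\leq Y}1/[a,b]\ll(\log Q)^3$, this proves (ii).

\subsection{The dual sum}

It remains to bound the contribution of the second sum in~\eqref{eq:afe3} to $\E^\pm L^2P$. After truncating, insert the integral defining $V$, taken on the line $\re s=\eps$. The weight in $q$ becomes $\Phi(q/Q)(q/Q)^s$. The first two derivatives of $\Phi(x)x^s$ are $\ll(1+|s|)^2$, a loss absorbed by the decay of the gamma factor. Now use $\eps_\chi^2=\chi(-1)\mathfrak g(\chi)^2/q$, and absorb the factors $\chi(-1)$ by writing $m=\pm an$. It then suffices to prove, for $f$ as in Lemma~\ref{le:Klo}, that
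\[
\mathcal E:=\sum_{b\leq Y}\ \sum_{0<|m|\leq X/b}\frac1{\sqrt{b|m|}}\bigg|\sum_q\frac{f(q/Q)}{\phi(q)}\sumstar_{\chi\bmod q}\mathfrak g(\chi)^2\chi(b)\overline\chi(m)\bigg|\ll Q^{2-\delta/4+\eps}.
\]
Apply Lemma~\ref{le:Gauss}, write $m=dn$, and put
\[
r=\frac{bv^2}d,\qquad C=\frac Qv,\qquad H=\frac X{bd}.
\]
Since $d\mid v$, the condition $(c,bv)=1$ is the same as $(c,r)=1$. Thus
\[
\mathcal E\leq\sum_{b\leq Y}\sum_{v\leq2Q}\sum_{d\mid v}\frac{\sqrt d}{\sqrt b\,\phi(v)}\sum_{0<|n|\leq H}\frac1{\sqrt{|n|}}\bigg|\sum_{(c,r)=1}f\Big(\frac cC\Big)S(n\overline r,1;c)\bigg|.
\]
We have $rC^2=bQ^2/d\geq H$, so Lemma~\ref{le:Klo} applies. As $b\leq\sqrt X\leq Q$, its bound is
\[
\ll\frac{XQ^2}{bd}+\frac{bQ^2}d+\frac{Q^{3+\eps}}d\Big(1+\frac{\sqrt X}b\Big)\ll\frac{Q^{3+\eps}\sqrt X}{bd}.
\]
The Cauchy--Schwarz inequality in $n$ now gives
\[
\mathcal E\ll Q^{3/2+\eps}X^{1/4}\sum_{b\leq Y}\frac1b\sum_{v\leq2Q}\frac{\tau(v)}{\phi(v)}\ll Q^{2-\delta/4+\eps}.
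\]
This proves (iii).\qed

\section{Proof of Proposition~\ref{prop:main}}\label{sec:main}

Fix $q$ and denote the coefficients of $N$ by $z_{a,b}$. Their size plays no role in this section. The functionals $A_q,A'_q,B_q^\pm,C_q$ ignore terms with $(ab,q)>1$. They are also unchanged if a term of index $(ka,kb)$ with $(k,q)=1$ is moved to the index $(a,b)$ and its coefficient is divided by $k$. Doing this to $N$ has the same effect on any product containing $N$. So we may assume that $z_{a,b}$ is supported on $(a,b)=(ab,q)=1$. Put
\[
Z_{u,v}:=\sum_{\substack{a,b\\u\mid a,\ v\mid b}}\frac{z_{a,b}}{ab},\qquad Z'_v:=\sum_{\substack{a,b\\v\mid b}}\frac{z_{a,b}}{ab}\log\frac{ab}v,\qquad D:=\sum_{u,v}\phi(u)\phi(v)|Z_{u,v}|^2.
\]
The identity $g^s=\sum_{v\mid g}v^s\prod_{p\mid v}(1-p^{-s})$ and its derivative at $s=1$ give
\begin{equation}\label{eq:gcd}
g=\sum_{v\mid g}\phi(v),\qquad g\log g=\sum_{v\mid g}\phi(v)(\log v+\eta(v)).
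\end{equation}

\textbf{Proof of (i).} The reflection formula for the gamma function gives $\ell_--\ell_+=\pi\cot(\pi/4)=\pi$. If $(a,b)=(a',b')=1$, then $(ab',a'b)=(a,a')(b,b')$. Hence, by~\eqref{eq:gcd},
\begin{equation}\label{eq:Delta}
\Delta_q(N)=\pi\frac{\phi(q)}q\sum_{a,b,a',b'}\frac{z_{a,b}\overline{z_{a',b'}}}{aba'b'}(a,a')(b,b')=\pi\frac{\phi(q)}qD\geq0.
\end{equation}
For $N=M_t$, the number $Z_{u,v}$ vanishes unless $u=1$, $v\leq t$ and $(v,q)=1$. In that case
\[
Z_{1,v}=\frac q{\phi(q)}\cdot\frac{\mu(v)\,m_1(t/v,vq)}{\phi(v)\log t}.
\]
Lemma~\ref{le:Mob} gives $m_1\ll\LL$, and so $\Delta_q(M_t)\ll\LL^3/\log Q$.

\textbf{Proof of (ii).} The terms of $NM_t$ have indices $(a,bh)$, and $bh\mid a$ forces $b=1$. We have $\mu*\tau=1$ and $(\mu\log)*\tau=-\log$. Since $a\leq t$, it follows that
\[
C_q(NM_t)=\sum_a\frac{z_{a,1}}a\sum_{h\mid a}\lambda_h\tau\Big(\frac ah\Big)=\sum_a\frac{z_{a,1}}a\Big(1+\frac{\log a}{\log t}\Big)=A_q(N)+\frac{A_q'(N)}{\log t}.
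\]

\textbf{Proof of (iii).} The terms of $N\overline{M_t}$ have indices $(ah,b)$, with greatest common divisor $(b,h)$. By~\eqref{eq:gcd},
\[
B_q^\pm(N\overline{M_t})=\frac{\phi(q)}q\sump_{a,b,h}\frac{z_{a,b}\lambda_h}{abh}\sum_{v\mid(b,h)}\phi(v)\Big(\ell_\pm+2\eta(v)-\log\frac{ab}v-\log\frac hv\Big).
\]
Summing over $h=vn$ and writing $m_j=m_j(t/v,vq)$, we find that this equals
\[
\frac1{\log t}\sum_{v\leq y}\mu(v)\Big[\Big(\ell_\pm+2\eta(v)-\log\frac tv\Big)m_1Z_{1,v}+m_2Z_{1,v}-m_1Z'_v\Big].
\]
Now $\ell_\pm+2\eta(v)=\log Q+O(\LL)$, so Lemma~\ref{le:Mob} turns this into
\begin{equation}\label{eq:last}
\frac1{\log t}\sum_{v\leq y}\mu(v)\Big(Z_{1,v}\log\frac{Qt}v-Z'_v\Big)+O\bigg(\LL\sum_{v\leq y}\frac{|Z_{1,v}|+|Z'_v|/\log Q}{\log(2t/v)}\bigg).
\end{equation}
The first sum is
\[
\sum_{a,b}\frac{z_{a,b}}{ab}\log\frac{Qt}{ab}\sum_{v\mid b}\mu(v)=A_q(N)\log(Qt)-A'_q(N),
\]
which gives the required main term.

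For the error term, the identity $\log=1*\Lambda$ gives $Z'_v=\sum_{c\leq y}\Lambda(c)(Z_{c,v}+Z_{1,cv})$. We apply the Cauchy--Schwarz inequality, using $\sum_{c\leq y}\Lambda(c)/\phi(c)\ll\log Q$ and then $\phi(c)\phi(v)\leq\phi(cv)$. This gives
\[
\sum_v\phi(v)|Z'_v|^2\ll\log Q\sum_{cv\leq y}\Lambda(c)\phi(c)\phi(v)\big(|Z_{c,v}|^2+|Z_{1,cv}|^2\big)\ll D(\log Q)^2.
\]
The sum of $1/\phi(v)$ over any dyadic interval is $O(1)$, so
\[
\sum_{v\leq y}\frac1{\phi(v)(\log(2t/v))^2}\ll\frac1{\log(2t/y)}.
\]
By the Cauchy--Schwarz inequality once more, the error term in~\eqref{eq:last} is therefore $\ll\LL\sqrt{D/\log(2t/y)}$. Finally $D\ll\LL\Delta_q(N)$ by~\eqref{eq:Delta}, and (iii) follows.\qed

\end{document}
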